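\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^N}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}^1_\alpha}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Starshape and non-convexity of the superlevel sets of solutions to fractional equations in rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider solutions $0\le u\le 1$ of $-(-\Delta)^{\alpha/2}u=f(x,u)$ in a starshaped ring $D_0\setminus\overline D_1$, with $u=1$ in $\overline D_1$ and $u=0$ outside $D_0$. For bounded rings we prove that the superlevel sets are strictly starshaped as soon as $f$ satisfies the natural scaling condition and is uniformly continuous in $u$. The ring need not be regular or strictly starshaped, and $f$ need not be Lipschitz or monotone. We also treat unbounded rings and bound the radial derivative away from zero. We then show that, unlike for the Laplacian, ``starshaped'' cannot be replaced by ``convex'', even for $f\equiv0$. There are counterexamples for every $\alpha\in(0,2)$ in dimension $N\ge5$, and for $\alpha$ close to $2$ in every dimension $N\ge2$.
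\end{abstract}

\section{Introduction}

This paper concerns the shape of the solutions of
\begin{equation}\label{prob}
\begin{aligned}
-(-\Delta)^{\alpha/2}u&=f(x,u)&&\text{in } D:=D_0\setminus\overline D_1,\\
u&=b_0&&\text{in }\rn\setminus D_0,\\
u&=b_1&&\text{in }\overline D_1,
\end{aligned}
\end{equation}
where $\alpha\in(0,2)$ and the model data are $b_0\equiv0$, $b_1\equiv1$. On test functions the operator has Fourier symbol $|\xi|^\alpha$, that is,
\[
(-\Delta)^{\alpha/2}\varphi(x)=\mathrm{p.v.}\int_{\rn}(\varphi(x)-\varphi(y))\,\nu(x-y)\,dy,\qquad \nu(y)=\frac{c_{N,\alpha}}{|y|^{N+\alpha}},
\]
with $c_{N,\alpha}=2^\alpha\pi^{-N/2}\Gamma(\frac{N+\alpha}2)/|\Gamma(-\frac\alpha2)|$. It extends by duality to $\calL=L^1(\rn,(1+|x|)^{-N-\alpha}dx)$. By a \emph{solution} of \eqref{prob} we mean a bounded continuous function on $\rn$ which takes the prescribed values outside $D$, satisfies $0\le u\le1$ in $D$, and solves the equation in the sense of distributions.

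A set $E$ is \emph{starshaped} if $sE\subset E$ for $0\le s\le1$. It is \emph{strictly starshaped} if, in addition, $0$ is an interior point and each ray from $0$ meets $\partial E$ exactly once. It is \emph{uniformly starshaped} if it has an outer unit normal $\mathbf n$ everywhere on $\partial E$ and $\inf_{\partial E}\langle x,\mathbf n(x)\rangle>0$. We put $U(\ell)=\{u\ge\ell\}$ and $\delta_D(x)=\operatorname{dist}(x,\rn\setminus D)$. The following conditions will be used.

\begin{enumerate}
\item[(D)] $D_0,D_1\subset\rn$ are open and starshaped, $0\in D_1$, $\overline D_1\subset D_0$ and $D\neq\emptyset$.
\item[(B)] $b_0,b_1$ are bounded, continuous and nonincreasing along rays from $0$, with $b_1\ge1$ on $\overline D_1$ and $b_0\le0$ outside $D_0$.
\item[(F1)] $t^\alpha f(tx,a)\ge f(x,a)$ whenever $t\ge1$, $x,tx\in D$ and $a\in[0,1]$.
\item[(FC)] $f$ is a Borel function on $D\times[0,1]$, $f(\cdot,0)\in L^1_{loc}(D)$, and
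\[
\omega(r):=\sup\{|f(x,a)-f(x,a')|:\ x\in D,\ |a-a'|\le r\}\to0\quad\text{as }r\to0 .
\]
\item[(A)] For some $\sigma\in[0,1]$, the set $\{x\in D: u(x)>\sigma\}$ is bounded and $f(x,\cdot)$ is nondecreasing on $[0,\sigma]$ for all $x\in D$.
\end{enumerate}
Condition (A) only matters at infinity. It is automatic if $D_0$ is bounded (take $\sigma=0$) or if $f$ is nondecreasing in $u$ (take $\sigma=1$).

Our starting point is the theorem of Jarohs, Kulczycki and Salani \cite[Theorems 1.1 and 1.8]{JKS}. They assume (F1), that $f$ is bounded and Lipschitz in $u$, that $D$ satisfies a uniform exterior cone condition, and that $D_1$ is bounded. They prove that the sets $U(\ell)$ are starshaped if $f$ is also nondecreasing in $u$ and $D_0$ is bounded or equal to $\rn$. They obtain strict starshapedness, without monotonicity of $f$, if both sets are bounded and strictly starshaped and $0<u<1$ in $D$. Jarohs \cite{J} later treated the fractional $p$-Laplacian in bounded rings without the cone condition. For $p=2$ his result covers $f=q(x)u+g(x)$ with $q\ge0$, and its strict form again requires strictly starshaped sets.

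Our first result contains all the cases of the theorem of \cite{JKS}, with fewer hypotheses and a stronger conclusion.

\begin{thm}\label{main}
Assume (D), (B), (F1), (FC), and let $u$ be a solution of \eqref{prob} for which (A) holds.
\begin{enumerate}
\item[(i)] We have $u(tx)\le u(x)$ for all $x\in\rn$ and $t>1$. Thus every $U(\ell)$ is starshaped.
\item[(ii)] If $u$ is not constant, then $u(tx)<u(x)$ whenever $t>1$ and $x,tx\in D$. In particular $0<u<1$ in $D$, and every bounded $U(\ell)$ with $\ell\in(0,1)$ is strictly starshaped.
\item[(iii)] If $B_\rho(0)\subset D_1$, $D_0\subset B_R(0)$ and $\omega(r)\le Lr$ for all $r$, then there is $c=c(N,\alpha,\rho,R,L)>0$ such that
\[
\liminf_{t\downarrow1}\frac{u(x)-u(tx)}{t-1}\ge c\,\delta_D(x)^\alpha\qquad\text{for all }x\in D .
\]
\end{enumerate}
\end{thm}

For example, in a bounded starshaped ring (i) and (ii) hold for every continuous $f=f(u)\ge0$. In exterior domains they hold for the solutions with $f=u-u^3$ which vanish at infinity. Continuity of $f$ in $u$ cannot simply be omitted, see Remark \ref{borel}.

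For $f\equiv0$, uniform starshapedness of $U(\ell)$ is proved in \cite[Theorem 1.5]{JKS} when $D_0$ and $D_1$ are $C^{1,1}$ and uniformly starshaped. Neither assumption is needed.

\begin{cor}\label{cor}
Assume (D), let $D_0$ be bounded, and let $u$ solve \eqref{prob} with $f\equiv0$, $b_0\equiv0$, $b_1\equiv1$. Then $u$ has no critical points in $D$, and $U(\ell)$ is smooth and uniformly starshaped for every $\ell\in(0,1)$.
\end{cor}

It is natural to ask whether convexity is inherited in the same way. We call $(D_0,D_1)$ a \emph{convex ring} if both sets are nonempty, bounded, open and convex, and $\overline D_1\subset D_0$. Its \emph{potential} is the solution of \eqref{prob} with $f\equiv0$, $b_0\equiv0$, $b_1\equiv1$. For the Laplacian the potential has convex superlevel sets, by the theorem of Gabriel and Lewis \cite{Ga,Le}, although this can fail for semilinear equations \cite{HNS}. For the fractional exterior problem, where $D_0=\rn$ and $u\to0$ at infinity, convexity was proved for $\alpha=1$ by Novaga and Ruffini \cite{NR}. For $\alpha<1$ it follows from the recent comparison argument of Clark and Laugesen \cite{CL}. The fractional torsion function of a convex domain also has convex superlevel sets \cite{LSZ}. Nevertheless, for rings the answer is negative.

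\begin{thm}\label{nonconvex}
There is $\alpha_0<2$ with the following property. Let $\alpha\in(0,2)$ and suppose that
\[
\text{(i)}\quad N\ge2\ \text{ and }\ \alpha>\alpha_0,\qquad\text{or}\qquad\text{(ii)}\quad N+\alpha\ge5 .
\]
Then there is a convex ring in $\rn$ whose potential has a non-convex superlevel set $U(\ell)$, $\ell\in(0,1)$. Both $D_0$ and $D_1$ can be taken smooth and uniformly convex.
\end{thm}

We know of no earlier example of this kind. We do not decide the cases $N\in\{2,3\}$, $\alpha\le\alpha_0$, and $N=4$, $\alpha<1$.

As in \cite{JKS}, we prove Theorem \ref{main} by studying $u(x)-u(tx)$ and decreasing $t$ continuously. This is a form of the sliding method \cite{BN}. Instead of linearizing the equation, we use the nonlocal term to show that a negative minimum of this function cannot be small. Estimates of the singular integral near extremal points, and the use of Poisson integrals in unbounded sets, are familiar from nonlocal sliding by translations \cite{LC,WC}.

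The two parts of Theorem \ref{nonconvex} have different causes. In (i), the potential in a long rectangle first decays quickly, as in the local case, and then slowly, because of long jumps. Convexity is lost at the transition. In (ii), we show that the Green functions of certain thin convex bodies violate an inequality of Brunn--Minkowski type which convexity would imply in one dimension less. For the Laplacian, such inequalities go back to Borell \cite{Bo}. Thin domains are also used in \cite{LSZ}, to show that concavity exponents are optimal.

Section 2 contains three comparison lemmas. Parts (i) and (ii) of Theorem \ref{main} are proved in Section 3, part (iii) and Corollary \ref{cor} in Section 4, and Theorem \ref{nonconvex} in Section 5.

\section{Preliminaries}

We write $\A=(-\Delta)^{\alpha/2}$, $E^c$ for the complement of $E$, and $g^+=\max(g,0)$. Equations and inequalities involving $\A$ are meant in the sense of distributions. We use the following standard facts, see \cite{book,La}.

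\begin{enumerate}
\item[(P1)] Let $W$ be open and bounded, and let $g\in\calL$ be continuous near $\overline W$. If $\A g\ge0$ in $W$ and $g\ge0$ in $W^c$, then $g\ge0$ in $W$ \cite[Proposition 2.17]{Si}.

\item[(P2)] If $g\in\calL$ and the Borel set $E$ is at positive distance from the open set $W$, then $\A(g1_{E^c})=\A g+\int_Eg(y)\nu(\cdot-y)\,dy$ in $W$.

\item[(P3)] On functions depending only on a group $\xi\in\R^j$ of the coordinates, $1\le j\le N$, the operator $\A$ acts as the $j$-dimensional fractional Laplacian. The function
\[
\Phi_R(\xi)=\gamma_j\big((R^2-|\xi|^2)^+\big)^{\alpha/2},\qquad \gamma_j=\frac{2^{-\alpha}\,\Gamma(j/2)}{\Gamma(1+\frac\alpha2)\Gamma(\frac{j+\alpha}2)},
\]
satisfies $\A\Phi_R=1$ in $\{|\xi|<R\}$ \cite{Ge}.

\item[(P4)] The Poisson kernel of $B_r(0)$ is
\[
P_r(x,y)=C_{N,\alpha}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^{\alpha/2}\frac{1_{\{|y|>r\}}}{|x-y|^{N}},\qquad \int P_r(x,y)\,dy=1 .
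\]
If $g\in\calL$ is continuous near $\overline{B_r(0)}$, then replacing $g$ in $B_r(0)$ by $\int P_r(\cdot,y)g(y)\,dy$ preserves this continuity and gives a function which is $\alpha$-harmonic in the ball. By (P1), a continuous $\alpha$-harmonic function equals its Poisson integrals, and so it is smooth.
\end{enumerate}

\begin{lemma}\label{lower}
Let $g\ge0$ be bounded and continuous on $\rn$, and let $r>0$, $\lambda\ge0$, $\theta>g(p)$. If $\A g\ge-\lambda$ in $B_r(p)\cap\{g<\theta\}$, then, with $C_0=(3/2)^{N+\alpha}$,
\begin{equation}\label{lower1}
\int_{B_{2r}(p)^c}g(y)\nu(y-p)\,dy\le C_0\Big(\lambda+\frac{\theta}{\gamma_Nr^\alpha}\Big).
\end{equation}
In particular, if $g(p)=0$ and $\A g\ge-\lambda$ near $p$, then
\begin{equation}\label{lower2}
\int_{\rn}g(y)\nu(y-p)\,dy\le C_0\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi=\theta\gamma_N^{-1}r^{-\alpha}\Phi_r(\cdot-p)$, with $j=N$. The open set $W=\{g<\phi\}$ contains $p$ and lies in $B_r(p)\cap\{g<\theta\}$. For $x\in W$ and $y\notin B_{2r}(p)$ we have $\nu(x-y)\ge\nu(y-p)/C_0$. If \eqref{lower1} fails, then (P2) gives $\A(g1_{B_{2r}(p)}-\phi)\ge0$ in $W$. The function in brackets is nonnegative outside $W$, so (P1) gives $g(p)\ge\theta$, a contradiction. To obtain \eqref{lower2}, let $\theta\to0$ and then $r\to0$.
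\end{proof}

\begin{lemma}\label{mean}
Let $g\in\calL$ be continuous near $\overline{B_r(p)}$, and let $\lambda\ge0$. If $\A g\le\lambda$ in $B_r(p)\cap\{g>0\}$, then
\[
g^+(p)\le\int P_r(0,y)\,g^+(p+y)\,dy+\lambda\gamma_Nr^\alpha .
\]
\end{lemma}

\begin{proof}
Use (P1) in $B_r(p)\cap\{g>0\}$ to compare $g$ with the sum of $\lambda\Phi_r(\cdot-p)$ and the Poisson extension of $g^+$ into $B_r(p)$.
\end{proof}

\begin{lemma}\label{local}
Let $\xi$ be as in (P3), let $W\subset B_\delta(p)\cap\{|\xi|<R\}$ be open, and let $M,\lambda\ge0$. Suppose that $g\in\calL$ is continuous near $\overline W$ and
\[
\A g\le\lambda\ \text{ in }W,\qquad g\le0\ \text{ in }B_\delta(p)\setminus W,\qquad g\le M\ \text{ in }\rn .
\]
Then $g\le(\lambda+CM\delta^{-\alpha})\Phi_R(\xi)$ in $B_{\delta/2}(p)$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}(0)$. The Fourier transform shows that $|\A\chi|\le C$ uniformly in $\alpha$. By (P1),
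\[
g(x)\le M\big(1-\chi((x-p)/\delta)\big)+(\lambda+CM\delta^{-\alpha})\Phi_R(\xi).\qedhere
\]
\end{proof}

\section{Starshapedness}

In this section and the next, the hypotheses of Theorem \ref{main} are in force. For $t>1$ put
\[
u_t(x)=u(x)-u(tx),\qquad D_t=(t^{-1}D_0)\setminus\overline D_1 .
\]
By (D), $D_t$ is the set of those $x$ for which both $x$ and $tx$ lie in $D$. We have
\begin{equation}\label{outside}
u_t\ge0\quad\text{in }D_t^c .
\end{equation}
Indeed, if $x\in\overline D_1$, then either $tx\in\overline D_1$ and (B) applies, or $u(tx)\le1\le u(x)$. If $tx\notin D_0$, then either $x\notin D_0$ and (B) applies, or $u(tx)\le0\le u(x)$. By scaling (see \cite[Lemma 2.2]{JKS}) and (F1),
\begin{equation}\label{eqt}
\A u_t=t^\alpha f(tx,u(tx))-f(x,u(x))\ge f(x,u(tx))-f(x,u(x))\ge-\omega(|u_t|)\quad\text{in }D_t .
\end{equation}
Note also that
\begin{equation}\label{const}
u_t\equiv0\text{ for some }t>1\quad\Longrightarrow\quad u\text{ is constant},
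\end{equation}
because then $u(x)=u(t^{-i}x)\to u(0)$ as $i\to\infty$.

Let $\eta(t)=\sup_{\rn}(-u_t)$, which is nonnegative since $u_t(0)=0$. By (A) we can fix $R>0$ with $u\le\sigma$ in $D\setminus B_R(0)$. The next lemma shows that the supremum is attained, although $u$ is not assumed to have a limit at infinity.

\begin{lemma}\label{infinity}
For every $t>1$ we have $\eta(t)=\max_{|x|\le R/t}(-u_t(x))$.
\end{lemma}

\begin{proof}
Call the maximum $\mu\ge0$, put $h=(-u_t-\mu)^+$, and suppose that $M=\sup h>0$. If $h(x)>0$, then $x\in D_t$ and $|tx|>R$, so $u(x)<u(tx)\le\sigma$. By \eqref{eqt} and (A), $\A u_t\ge0$ in $\{h>0\}$. Lemma \ref{mean}, applied to $-u_t-\mu$, gives
\[
\int P_r(0,y)\,(M-h(p+y))\,dy\le M-h(p)\qquad\text{for all }p\in\rn,\ r>0 .
\]
Now $P_r(0,y)\ge cr^{-N}$ for $r<|y|<2r$. Summing over dyadic annuli, we get
\[
\int_{B_r(p)}(M-h)\le Cr^N(M-h(p)),\qquad C=C(N,\alpha).
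\]
Since $M-h(p)$ can be made arbitrarily small, the set $E=\{h\le M/2\}$ satisfies $|E\cap B_r(0)|=o(r^N)$ as $r\to\infty$. So does any finite union of dilates of $E$. Hence for every $n$ there is $x$ such that none of $x,tx,\dots,t^{n-1}x$ lies in $E$. Then $u(t^nx)-u(x)\ge nM/2$, which is impossible for large $n$ because $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
\textbf{Proof of (i).} By Lemma \ref{infinity}, $\eta(t)=\max_{|x|\le R}(-u_t(x))$, so $\eta$ is continuous. By the same lemma and \eqref{outside}, $\eta(t)=0$ as soon as $\overline{B_{R/t}(0)}\subset D_1$. Suppose that $\eta\not\equiv0$, and put
\[
t_*=\sup\{t>1:\eta(t)>0\}\in(1,\infty).
\]
Then $\eta(t_*)=0$, and there are $t_j\to t_*$ with $0<\eta(t_j)\to0$. The function $g_j=u_{t_j}+\eta(t_j)$ is nonnegative and vanishes at some $x_j$ with $|x_j|\le R$. The open set $\{u_{t_j}<0\}$ contains $x_j$, and $\A g_j\ge-\omega(\eta(t_j))$ in this set by \eqref{outside} and \eqref{eqt}. Thus \eqref{lower2} yields
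\[
c_{N,\alpha}\int_{\rn}\frac{g_j(y)}{(R+|y|)^{N+\alpha}}\,dy\le C_0\,\omega(\eta(t_j))\to0 .
\]
Since $g_j\to u_{t_*}$ pointwise, Fatou's lemma gives $u_{t_*}\equiv0$. By \eqref{const}, $u$ is constant, which contradicts $\eta\not\equiv0$. Hence $u_t\ge0$ for all $t>1$.

\textbf{Proof of (ii).} Suppose that $u_t(p)=0$ for some $p\in D_t$. By \eqref{eqt} and (FC), for every $\lambda>0$ we have $\A u_t\ge-\lambda$ near $p$. Then \eqref{lower2} gives $u_t\equiv0$, so $u$ is constant. This proves the strict inequality. For $x\in D$ and $t>1$ close to $1$ it gives
\[
1\ge u(x/t)>u(x)>u(tx)\ge0 .
\]
Finally, if $\ell\in(0,1)$, then $D_1\subset U(\ell)$ and $\partial U(\ell)\subset\{u=\ell\}\subset D$. So every ray from $0$ meets $\partial U(\ell)$ at most once, and exactly once if $U(\ell)$ is bounded.
\end{proof}

\begin{remark}\label{borel}
For $\alpha<1$, part (i) is false if $f$ is only a bounded Borel function satisfying (F1). For $0<p\le\frac12$ let $S_p$ be the increasing homeomorphism of $[0,1]$ defined by
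\[
S_p(s/2)=pS_p(s),\qquad S_p((1+s)/2)=p+(1-p)S_p(s).
\]
This classical function is H\"older continuous with exponent $|\log_2(1-p)|$. It maps Lebesgue measure to a self-similar measure of exact dimension $2/|\log_2(p(1-p))|$. Choose distinct $p_1,p_2,p_3$ whose H\"older exponents exceed $\alpha$. The three measures have different dimensions, so they are carried by disjoint Borel sets $Z_1,Z_2,Z_3$.

Let $u(x)=\phi(|x|)$, where $\phi(r)$ equals $1$, $S_{p_1}(2-r)$, $S_{p_2}(r-2)$, $S_{p_3}(4-r)$, $0$ on $[0,1]$, $[1,2]$, $[2,3]$, $[3,4]$, $[4,\infty)$ respectively. Then $\A u=\psi(|x|)$ with $\psi$ bounded and continuous. Define $g(\phi(r))=-r^\alpha\psi(r)$ if $r\in[i,i+1]$ and $\phi(r)\in Z_i$, and $g=0$ elsewhere. Then $f(x,a)=|x|^{-\alpha}g(a)$ satisfies (F1), and $u$ solves \eqref{prob} with the model data in $\{1<|x|<4\}$. But $U(\ell)$ is disconnected for all $\ell\in(0,1)$.
\end{remark}

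\section{Uniform starshapedness}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Fix $x\in D$ and put $r=\delta_D(x)/2$. Let $t\in(1,2)$ be so close to $1$ that $B_r(x)\subset D_t$. By (i) and \eqref{eqt}, Lemma \ref{lower} applies to $u_t$ with any $\theta>u_t(x)$ and $\lambda=L\theta$. Hence
\begin{equation}\label{quant}
C_0\big(L+\gamma_N^{-1}r^{-\alpha}\big)\,u_t(x)\ge\int_{B_{2r}(x)^c}u_t(y)\nu(y-x)\,dy .
\end{equation}
For every unit vector $e$, condition (B) gives
\[
\int_{\rho/t}^Ru_t(se)\,\frac{ds}s=\int_{\rho/t}^{\rho}u(se)\,\frac{ds}s-\int_R^{tR}u(se)\,\frac{ds}s\ge\log t .
\]
On the set $\{\rho/t<|y|<R,\ \langle y,x\rangle<0\}$ we have $2r\le|x|\le|y-x|\le2R$. Integrating over it in polar coordinates, we see that the right-hand side of \eqref{quant} is at least $c(N,\alpha,\rho,R)\log t$. Since $r\le R$, it follows that $u_t(x)\ge c\,\delta_D(x)^\alpha\log t$.
\end{proof}

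\begin{proof}[Proof of Corollary \ref{cor}]
By (P4), $u$ is smooth in $D$, and Theorem \ref{main} (iii) gives $\langle x,\nabla u\rangle\le-c\,\delta_D^\alpha<0$. So $\partial U(\ell)=\{u=\ell\}$ is a smooth compact hypersurface in $D$. On it, $\langle x,\mathbf n\rangle=-\langle x,\nabla u\rangle/|\nabla u|$ is continuous and positive.
\end{proof}

\section{Non-convexity}

A convex ring satisfies the exterior cone condition, so its potential exists \cite{book}. By (P1) it is unique, and it increases when $D_0$ and $D_1$ are enlarged. A function is \emph{quasiconcave} if all its superlevel sets are convex.

Failure of quasiconcavity is a strict inequality between the values at three collinear points, so it is stable under approximation. If $0\in D_1$, $q>1$ and $q^{-1}D_i\subset D_i'\subset qD_i$ for $i=0,1$, then the potentials satisfy $u(qx)\le u'(x)\le u(x/q)$. The last sentence of Theorem \ref{nonconvex} therefore follows from the rest.

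\begin{lemma}\label{stretch}
Let $(D_0,D_1)$ be a convex ring in $\R^n\times\R$, with sections $D_i^h=\{v:(v,h)\in D_i\}$. For those $h$ with $D_1^h\ne\emptyset$, let $u^h$ be the potential of $(D_0^h,D_1^h)$ in $\R^n$. If the potentials of all convex rings in $\R^{n+1}$ are quasiconcave, then so is $(v,h)\mapsto u^h(v)$.
\end{lemma}

\begin{proof}
Let $w_L$ be the potential of the image of the ring under $(v,h)\mapsto(v,Lh)$. It suffices to show that $w_L(v,Lh)\to u^h(v)$ as $L\to\infty$. After a translation we may assume that the height in question is $0$ and that $0\in D_1^0$.

Given $q>1$, by convexity there is $\delta>0$ such that $q^{-1}D_i^0\subset D_i^h\subset qD_i^0$ for $|h|<\delta$. Let $g(v,h)$ be either $w_L(v,h)-u^0(v/q)$ or $u^0(qv)-w_L(v,h)$. These inclusions and (P3) show that both terms of $g$ are $\alpha$-harmonic in $\{g>0,\ |h|<L\delta\}$. This set lies in $\{|v|<R\}$ with $R$ independent of $L$. Lemma \ref{local}, applied in balls of radius $L\delta$ centred on $\{h=0\}$, gives $g(v,0)\le C(L\delta)^{-\alpha}$. Let $L\to\infty$ and then $q\to1$.
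\end{proof}

Applying the lemma to $(D_0\times(-2,2),D_1\times(-1,1))$, we see that a counterexample in $\R^n$ gives one in $\R^{n+1}$ for the same $\alpha$.

\begin{proof}[Proof of Theorem \ref{nonconvex} (i)]
We may take $N=2$. Put $\eps=c_{2,\alpha}$, which tends to $0$ as $\alpha\to2$. We consider only $\alpha\ge3/2$ with $\eps\le1$. All constants in this proof are independent of $\alpha$. Let $u$ be the potential of
\[
D_0=(-4L,4L)\times(-1,1),\qquad D_1=(-L,0)\times(-\tfrac12,\tfrac12),\qquad L=\eps^{-2},
\]
and suppose that $u$ is quasiconcave. Put $m(t)=u(t,0)$. Since $u$ is even in $x_2$ and maximal at $0$, quasiconcavity gives $u(x)\le m(t)$ whenever $x_1\ge t\ge0$.

\textbf{Step 1: upper bounds.} Let $t,T\ge1$ and $x_1\ge t+2T$. The function $g=u1_{\{y_1>t\}}$ is at most $m(t)$. By (P2), for $v\in W=B_T(x)\cap D_0$,
\[
\A g(v)=\int_{\{y_1\le t\}}u(y)\nu(v-y)\,dy\le C\eps\big(t^{-1-\alpha}+m(t/2)\,T^{-1-\alpha}\big).
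\]
Here we split the integral at $y_1=t/2$ and used that $u=0$ for $|y_2|\ge1$. Lemma \ref{local} with $\xi=x_2$ gives
\begin{equation}\label{up0}
u(x)\le C\big(T^{-\alpha}m(t)+\eps t^{-1-\alpha}+\eps\, m(t/2)\,T^{-1-\alpha}\big)\Phi_1(x_2).
\end{equation}
For $T=t$ this implies $m(3t)\le C(t^{-\alpha}m(t)+\eps t^{-1-\alpha})$ for $t\ge1$. Starting from $m\le1$, we get first $m(t)\le Ct^{-\alpha}$ and then
\[
m(t)\le C(t^{-2\alpha}+\eps t^{-1-\alpha})\qquad\text{for all }t>0 .
\]
Since $L^{1-\alpha}\le L^{-1/2}=\eps$, it follows that
\begin{equation}\label{up1}
m(L)\le C_1\eps L^{-1-\alpha}.
\end{equation}
It also follows that $m(t/2)\le Ct^{-1-\alpha}$ for $t\ge1$. So \eqref{up0} gives
\begin{equation}\label{up2}
u(x)\le C_2\big(T^{-1}m(t)+\eps t^{-1-\alpha}\big)(1-x_2)^{1/2}\qquad(t,T\ge1,\ x_1\ge t+2T,\ 0\le x_2\le1).
\end{equation}

\textbf{Step 2: lower bounds.} Let $1\le t\le L$. By (P2), in $B_{1/2}((2t,0))$ we have
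\[
\A(u1_{D_1^c})\ge\int_{(-t,0)\times(-\frac12,\frac12)}\nu(\cdot-y)\,dy\ge\eps t\,(5t)^{-2-\alpha}.
\]
Comparison with a multiple of $\Phi_{1/2}$ in this disc yields
\begin{equation}\label{low1}
u(2t,0)\ge c_0\eps t^{-1-\alpha}\qquad(1\le t\le L).
\end{equation}
By (P4), $P_r(x,y)\ge\frac34\cdot\frac49P_r(0,y)$ for $|x|\le r/2$. Hence $u(x)\ge u(p)/3$ if $B_r(p)\subset D$ and $|x-p|\le r/2$. Using the discs $B_{2^{-i}}((t,1-2^{-i}))$ we get
\begin{equation}\label{low2}
u(t,1-2^{-j})\ge3^{-j}m(t)\qquad(1\le t\le L,\ j=1,2,\dots).
\end{equation}
Next apply Lemma \ref{local} to $1-u$, with $W=B_{1/2}(0)\cap\{x_1>0\}$, $\xi=x_1-1$ and $R=1$. It gives $1-m(t)\le Ct^{1/2}$ for $0<t<1/4$. So $m\ge1/2$ at a point $t>0$ independent of $\alpha$. A chain of discs along the axis now shows that
\begin{equation}\label{low3}
m(t)\ge c(t)>0\qquad(0<t\le L),
\end{equation}
with $c(t)$ independent of $\alpha$.

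\textbf{Step 3: three points.} Fix $\theta=2^{-j}$, $j\ge1$, such that $2C_2(2\theta)^{1/2}<c_0$. Put
\[
T=\max\{1,C_1,3^jc_0\},\qquad t_0=2T/\theta .
\]
If $\alpha$ is close enough to $2$, then $t_0<L$ and, by \eqref{low3}, $m(t_0)>T\eps t_0^{-1-\alpha}$. By \eqref{up1} and continuity, there is $t\in(t_0,L]$ with $m(t)=T\eps t^{-1-\alpha}$. Let $\ell=c_0\eps t^{-1-\alpha}$. By \eqref{low1} and \eqref{low2}, the points $(2t,0)$ and $(t,1-\theta)$ belong to $U(\ell)$. Their convex combination
\[
x=\theta\,(2t,0)+(1-\theta)(t,1-\theta)
\]
satisfies $x_1\ge t+2T$ and $1-x_2\le2\theta$. So \eqref{up2} gives $u(x)\le2C_2(2\theta)^{1/2}\eps t^{-1-\alpha}<\ell$, a contradiction.
\end{proof}

For part (ii) we work in $\R^n$, $n\ge2$, and $\A$, $\nu$ now refer to this space. We write points as $v=(z,\xi)\in\R\times\R^{n-1}$ and put $e=(1,0)$ and $S(I)=I\times\R^{n-1}$. The function $\Phi_R$ is taken with $j=n-1$.

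\begin{lemma}\label{thin}
Let $r\ge0$ be continuous with compact support in $\R$, and let $\Omega^\eps=\{|\xi|<\eps r(z)\}$, $0<\eps\le1$. Let $I\subset\R$ be open and $\lambda\ge0$. Suppose that $0\le g_\eps\in L^1(\R^n)$ is continuous in $S(I)$, vanishes in $S(I)\setminus\Omega^\eps$, and satisfies $\A g_\eps=\lambda$ in $S(I)\cap\Omega^\eps$.
\begin{enumerate}
\item[(a)] For each compact $I'\subset I$ we have $g_\eps\le C\eps^\alpha(\lambda+\|g_\eps\|_{L^1})$ in $S(I')$, with $C$ independent of $\eps$.
\item[(b)] Suppose that, as $\eps\to0$, $g_\eps\,dv$ converges to a finite measure $\mu$ against bounded continuous functions. Then for $z\in I$ and $\zeta\in\R^{n-1}$,
\[
\eps^{-\alpha}g_\eps(z,\eps\zeta)\to F(z)\,\Phi_{r(z)}(\zeta),\qquad F(z)=\lambda+\int\nu(ze-w)\,\mu(dw).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\delta>0$ with $4\delta<\operatorname{dist}(I',I^c)$, and let $I''$ be the closed $2\delta$-neighbourhood of $I'$. Apply Lemma \ref{mean} at $p\in S(I'')$ with radius $s$, and average over $s\in(\delta/2,\delta)$. Since $\alpha/2<1$, the integral $\int_{\delta/2}^\delta P_s(0,y)\,ds$ is bounded in $y$. Hence $g_\eps\le C(\lambda+\|g_\eps\|_{L^1})$ in $S(I'')$. For $p\in S(I')$, (P2) gives a bound of the same form for $\A(g_\eps1_{S(I'')})$ in $B_\delta(p)\cap\Omega^\eps$. Now apply Lemma \ref{local} to $g_\eps1_{S(I'')}$ with $R=\eps\max r$.

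(b) The norms $\|g_\eps\|_{L^1}$ stay bounded, so (a) gives $\mu(S(I))=0$. Fix $I'=[z-2\delta_0,z+2\delta_0]\subset I$ and put $\tilde g_\eps=g_\eps1_{S(I')}$. Then $0\le\tilde g_\eps\le C\eps^\alpha$, and in $B_{\delta_0}(ze)\cap\Omega^\eps$ we have
\[
\A\tilde g_\eps=F_\eps:=\lambda+\int_{S(I')^c}\nu(\cdot-w)\,g_\eps(w)\,dw .
\]
The functions $F_\eps$ are uniformly Lipschitz in $B_{\delta_0}(ze)$, and $F_\eps(ze)\to F(z)$. Given $\theta>0$, we can therefore choose $\delta<\delta_0$ such that $|F_\eps-F(z)|\le\theta$ in $B_\delta(ze)$ for small $\eps$, and $|r-r(z)|<\theta$ on $[z-\delta,z+\delta]$. Lemma \ref{local} gives, for small $\eps$,
\[
g_\eps(z,\eps\zeta)\le\big(F(z)+\theta+C\eps^\alpha\delta^{-\alpha}\big)\,\eps^\alpha\Phi_{r(z)+\theta}(\zeta).
\]
This suffices if $F(z)r(z)=0$. Otherwise take $\theta<\min\{F(z),r(z)\}$ and $R=\eps(r(z)-\theta)$. The same lemma, applied to $(F(z)-\theta)\Phi_R-\tilde g_\eps$ in $W=B_\delta(ze)\cap\{|\xi|<R\}$, gives
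\[
g_\eps(z,\eps\zeta)\ge\big(F(z)-\theta-C\eps^\alpha\delta^{-\alpha}\big)\,\eps^\alpha\Phi_{r(z)-\theta}(\zeta).
\]
Let $\eps\to0$ and then $\theta\to0$.
\end{proof}

We recall some facts about the Green function of a bounded open convex set $\Omega\subset\R^n$ \cite{book,La}. Let $K(x)=C|x|^{\alpha-n}$ be the fundamental solution of $\A$. For $y\in\Omega$ we have $G(x,y)=K(x-y)-H(x,y)$, where $H(\cdot,y)$ is continuous in $\R^n$, $\alpha$-harmonic in $\Omega$, and equal to $K(\cdot-y)$ outside $\Omega$. In particular $0\le H(\cdot,y)\le C\delta_\Omega(y)^{\alpha-n}$. The function $G$ is nonnegative and symmetric, and it increases with $\Omega$. Finally, $\tau(y)=\int G(x,y)\,dx$ is the continuous solution of $\A\tau=1$ in $\Omega$ which vanishes outside $\Omega$.

For $b>1$ and $h>0$ we consider the intersection of a thin double cone with a cylinder,
\[
\Omega_h^\eps=\{|\xi|<\eps r_h(z)\},\qquad r_h(z)=\min\{h,(b-|z|)^+\}.
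\]
Let $G_h^\eps$ be its Green function, and put $k=n-1+\alpha$.

\begin{lemma}\label{green}
Let $b-1<h_0\le h<b$. There is $\kappa=\kappa(n,\alpha)>0$ such that, as $\eps\to0$,
\[
\frac{G_h^\eps(e,-e)}{G_{h_0}^\eps(e,-e)}=1+\kappa\eps^k\big(J(h)+o(1)\big),\qquad J(h)=\int_{-1}^1\frac{r_h(z)^k-r_{h_0}(z)^k}{(1-z^2)^{k+1}}\,dz .
\]
\end{lemma}

\begin{proof}
Note that $r_h(z)=r_{h_0}(z)$ for $|z|\ge b-h_0$, and that $b-h_0<1$. Put $m=\Phi_{b-1}(0)$. We apply Lemma \ref{thin} three times.

First let $g_\eps$ be the function $\tau$ of $\Omega_h^\eps$. It is at most $\Phi_{\eps h}$, so the lemma applies with $I=\R$, $\lambda=1$ and $\mu=0$. It gives $\eps^{-\alpha}\int G_h^\eps(v,-e)\,dv\to m$.

Next let $g_\eps=\eps^{-\alpha}G_h^\eps(\cdot,-e)$, $I=\R\setminus\{-1\}$ and $\lambda=0$. The total mass tends to $m$, and by (a) it concentrates at $-e$. So $\mu=m\delta_{-e}$, and
\begin{equation}\label{Glim}
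\eps^{-2\alpha}G_h^\eps((z,\eps\zeta),-e)\to m\,\nu((1+z)e)\,\Phi_{r_h(z)}(\zeta)\qquad(z\ne-1).
\end{equation}
By (a), the left-hand side is uniformly bounded when $z$ stays away from $-1$. It vanishes unless $|z|\le b$ and $|\zeta|\le h$.

Finally let
\[
g_\eps=\eps^{1-n-2\alpha}\big(G_h^\eps-G_{h_0}^\eps\big)(\cdot,-e)\ge0 .
\]
The singularities cancel, so $g_\eps$ is continuous in $\R^n$ and $\alpha$-harmonic in $\Omega_{h_0}^\eps$. It satisfies the hypotheses of Lemma \ref{thin} with $r=r_{h_0}$, $I=\{|z|>b-h_0\}$ and $\lambda=0$. Let $I'\subset I$ be a compact neighbourhood of $-1$. We have $\int\Phi_R(\zeta)\,d\zeta=\beta R^k$ with $\beta=\beta(n,\alpha)>0$. By \eqref{Glim} and dominated convergence, $g_\eps1_{S(I')^c}\,dv$ converges to the measure $\mu$ on the $z$-axis with density
\[
m\beta\,\nu((1+z)e)\big(r_h(z)^k-r_{h_0}(z)^k\big).
\]
By (a), $\int_{S(I')}g_\eps=o(1)\|g_\eps\|_{L^1}$. Hence this part of the mass tends to $0$, and $g_\eps\,dv\to\mu$. Since $n+\alpha=k+1$, part (b) with $z=1$, $\zeta=0$ gives
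\[
\eps^{-k-2\alpha}\big(G_h^\eps-G_{h_0}^\eps\big)(e,-e)\to m^2\beta\,c_{n,\alpha}^2\,J(h).
\]
By \eqref{Glim}, $\eps^{-2\alpha}G_{h_0}^\eps(e,-e)\to m^2\nu(2e)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Jconvex}
If $3\le k\le7$, there are $b>1$ and $b-1<h_0<h_1<b$ such that $J''>0$ on $(h_0,h_1)$.
\end{lemma}

\begin{proof}
With $a=b-h$ we have $J'(h)=2kh^{k-1}\int_0^a(1-z^2)^{-k-1}dz$. So $J''(h)$ has the sign of
\begin{equation}\label{sign}
(k-1)\int_0^aq(z)^{k+1}\,dz-h,\qquad q(z)=\frac{1-a^2}{1-z^2}.
\end{equation}
By continuity it is enough to show that \eqref{sign} is positive for $a=3/5$, $h=2/5$. With $d=1-a^2=16/25$, an elementary integration gives
\[
\int_0^{3/5}q^4\,dz=\frac d{10}+\frac{d^2}8+\frac{3d^3}{16}+\frac{5d^4}{16}\log2=0.164352+0.0524288\log2>\frac15 .
\]
Thus the mean of $q^4$ over $(0,3/5)$ exceeds $1/3$. By Jensen's inequality, the mean of $q^{k+1}$ exceeds $3^{-(k+1)/4}$. So \eqref{sign} is larger than
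\[
\tfrac15\big((k-1)\,3^{-(k-3)/4}-2\big).
\]
This is nonnegative for $3\le k\le7$, because the convex function $2\cdot3^{(k-3)/4}$ equals $k-1$ at $k=3$ and at $k=7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex} (ii)]
Take $n=3$ if $\alpha\ge1$, and $n=4$ if $\alpha<1$. Then $3\le k<4$ and $N\ge n+1$, so it suffices to find a counterexample in $\R^{n+1}$.

Let $b,h_0,h_1$ be given by Lemma \ref{Jconvex}. Put $h_*=(h_0+h_1)/2$ and $\Psi(h)=G_h^\eps(e,-e)^{-1/(n-\alpha)}$. By Lemma \ref{green},
\[
\Psi(h)=\Psi(h_0)\Big(1-\frac{\kappa\eps^k}{n-\alpha}\big(J(h)+o(1)\big)\Big),\qquad h\in\{h_0,h_*,h_1\}.
\]
Since $J$ is strictly convex, we can fix $\eps$ so small that
\begin{equation}\label{Psi}
\Psi(h_*)>\psi(h_*),
\end{equation}
where $\psi$ is the affine function which agrees with $\Psi$ at $h_0$ and $h_1$. Choose bounded open intervals with $[h_0,h_1]\subset I_1$, $\overline I_1\subset I_0\subset(0,\infty)$ and $\psi>0$ on $\overline I_1$. For small $\rho>0$ the sets
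\begin{align*}
D_0&=\{(z,\xi,h):\ h\in I_0,\ |\xi|<\eps\min(h,b-|z|)\},\\
D_1&=\{(v,h):\ h\in I_1,\ |v+e|<\rho\psi(h)\}
\end{align*}
form a convex ring in $\R^{n+1}$. Its sections are $(\Omega_h^\eps,B_s(-e))$ with $s=\rho\psi(h)$. Let $u^h$ be their potentials.

There is a finite positive measure $\mu_0$ on the closed unit ball of $\R^n$, its equilibrium measure, such that $K*\mu_0$ is continuous in $\R^n$ and equals $1$ on that ball \cite{La}. The function
\[
V(v)=s^{n-\alpha}\int G_h^\eps(v,-e+sw)\,\mu_0(dw)
\]
is continuous, vanishes outside $\Omega_h^\eps$, and is $\alpha$-harmonic in $\Omega_h^\eps\setminus\overline{B_s(-e)}$. By the bound on $H$, it satisfies $1-Cs^{n-\alpha}\le V\le1$ on $\overline{B_s(-e)}$. So (P1) gives $V\le u^h\le V/(1-Cs^{n-\alpha})$ for small $s$. Therefore
\[
\lim_{\rho\to0}\rho^{\alpha-n}u^h(e)=\mu_0(\R^n)\Big(\frac{\psi(h)}{\Psi(h)}\Big)^{n-\alpha}.
\]
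By \eqref{Psi}, for small $\rho$ we have
\[
u^{h_*}(e)<\min\{u^{h_0}(e),u^{h_1}(e)\}.
\]
Thus $(v,h)\mapsto u^h(v)$ is not quasiconcave. By Lemma \ref{stretch}, some convex ring in $\R^{n+1}$ has a potential which is not quasiconcave.
\end{proof}

\end{document}
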